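\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage{hyperref}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\renewcommand*{\div}{\operatorname{div}}
\newcommand*{\osc}{\operatorname{osc}}
\newcommand*{\id}{\operatorname{Id}}
\newcommand*{\R}{\mathbb R}
\newcommand*{\jump}{\mathfrak j}
\newcommand*{\norm}[1]{\left\Vert #1\right\Vert}

\title[Uniform convergence from QGSW to Euler]{Continuity, Symmetry and Uniform Convergence in Ideal Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When the inverse Rossby radius tends to zero, Yudovich solutions of the quasi-geostrophic shallow-water equation converge to those of the Euler equations in $L^\infty_tL^p_x$, for $1<p<\infty$. Houamed and Maga\~na asked whether continuity of the initial vorticity is necessary for convergence in $L^\infty_{t,x}$, and addressed this for simply connected patches. We treat arbitrary bounded measurable vorticities.

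Convergence holds along every uniform approximation of the datum if and only if the datum is uniformly continuous. When both equations start from the same datum, continuity is not necessary, but the exceptions are rigid. A compactly supported datum for which convergence holds is either radial, or continuous outside finitely many points and finitely many lines across which it is odd. If the circulation is nonzero, no support condition is needed, and a non-radial datum can be discontinuous at one point at most. This yields a complete classification for compactly supported, piecewise continuous data, with no regularity of the interfaces. Among all patches of finite area, only the radial ones converge.

The proof turns the variation of the Rossby radius into an overdetermined problem for the heat equation. We solve it by classifying the planar arcs that remain isothermal for all times, for initial temperatures of arbitrary sign.
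\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main results}

\subsection{Setting and Background}

A thin, rapidly rotating layer of fluid with a free surface is described, to leading order, by the quasi-geostrophic shallow-water equation
\begin{equation}\label{QGSW}\tag{QGSW}
\partial_t\omega_\lambda+u\cdot\nabla\omega_\lambda=0,\qquad u=\nabla^\perp(\lambda-\Delta)^{-1}\omega_\lambda,\qquad \omega_\lambda|_{t=0}=\omega_{0,\lambda},
\end{equation}
posed on $\R^2$. Here $\nabla^\perp=(-\partial_2,\partial_1)$, and $\sqrt\lambda$ is the inverse Rossby radius. The value $\lambda=0$ corresponds to a rigid lid and gives the Euler equations
\begin{equation}\label{Euler}\tag{Euler}
\partial_t\Omega+v\cdot\nabla\Omega=0,\qquad v=\nabla^\perp(-\Delta)^{-1}\Omega,\qquad \Omega|_{t=0}=\Omega_0 .
\end{equation}
Both problems are globally well posed in the Yudovich class $L^1\cap L^\infty$, see \cite{Y63,MP94,MMO}. This class contains vortex patches. Their stationary and rotating configurations have been studied at length for both models, see \cite{DHR,GPSY,BGR} and the survey \cite{H26}.

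Strong convergence of vorticities in this class is well understood for finite exponents. For the inviscid limit it was proved in \cite{CDE,CCS,NSW}, and \cite{TZ} treats non-decaying flows. The method of \cite{AH} also covers a limit from plasma physics. For the limit $\lambda\to0$, Maga\~na, Mateu and Orobitg \cite{MMO} proved convergence for H\"older data. Houamed and Maga\~na \cite{HM} proved it in $L^\infty_tL^p_x$, $1<p<\infty$, for all Yudovich data.

The exponent $p=\infty$ is of a different nature. A viscous vorticity is continuous at positive times, so it can only converge uniformly to a continuous function. Solutions of \eqref{QGSW} keep their discontinuities, and the issue is whether these sit exactly where the Euler flow puts them. In \cite{HM}, uniform convergence is stated for continuous data. It is ruled out there for simply connected patches with rectifiable boundary other than discs, by means of a symmetry theorem from \cite{GPSY}. That argument needs a vorticity with two values and a single interface. We study here the general question: \emph{which bounded vorticities converge uniformly?}

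\subsection{Main results: Statements and Comments}

We fix $T>0$ and set
\[
\mathcal E(\lambda)=\norm{\omega_\lambda-\Omega}_{L^\infty((0,T)\times\R^2)} .
\]
Let $\osc_A\Omega_0$ be the difference between the essential supremum and the essential infimum of $\Omega_0$ on $A$. The size of the discontinuities is measured by
\[
\jump(x)=\lim_{r\to0}\osc_{B(x,r)}\Omega_0,\qquad \jump_\infty=\lim_{r\to0}\,\sup_{x\in\R^2}\osc_{B(x,r)}\Omega_0 .
\]
Up to a change on a null set, $\Omega_0$ is continuous on an open set if and only if $\jump$ vanishes there. It is uniformly continuous if and only if $\jump_\infty=0$. For compactly supported data, $\jump_\infty=\max\jump$.

Our first theorem settles the case where the datum may depend on $\lambda$, as it does in \cite{HM}.

\begin{thm}[Approximate data]\label{thm:families}
Let $\Omega_0\in L^1\cap L^\infty(\R^2)$. If $\omega_{0,\lambda}$ is bounded in $L^1$ and converges to $\Omega_0$ in $L^\infty$, then
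\[
\limsup_{\lambda\to0}\mathcal E(\lambda)\le\jump_\infty .
\]
Conversely, there are data such that $\omega_{0,\lambda}-\Omega_0\to0$ in $L^1\cap L^\infty\cap\dot H^{-1}$ and
\[
\liminf_{\lambda\to0}\mathcal E(\lambda)\ge\tfrac12\,\jump_\infty .
\]
Thus uniform convergence holds along all approximations of $\Omega_0$ if and only if $\Omega_0$ is uniformly continuous.
\end{thm}

The main problem is the one where both equations start from the same datum, since no perturbation is then available to displace the discontinuities. We use the following terms.
\begin{itemize}
\item $\Omega_0$ is \emph{radial} if it is invariant under all rotations about some point.
\item A \emph{mirror} of $\Omega_0$ is a line such that $\Omega_0$ is odd under the reflection in that line.
\item A point $x$ is a \emph{balance point} of $\Omega_0$ if $\int_{B(x,r)}(y-x)\,\Omega_0(y)\,dy=0$ for every $r>0$.
\end{itemize}
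We write $\mathcal X$ for the union of all mirrors and all balance points.

\begin{thm}[Rigidity of the discontinuities]\label{thm:rigidity}
Let $\Omega_0\in L^1\cap L^\infty(\R^2)$ be non-radial, and let $\omega_{0,\lambda}=\Omega_0$.
\begin{enumerate}
\item If $\int\Omega_0\neq0$, then $\mathcal X$ contains at most one point, and
\[
\limsup_{\lambda\to0}\mathcal E(\lambda)\ge\tfrac16\,\jump(x)\qquad\text{for every }x\notin\mathcal X .
\]
\item If $\Omega_0$ has compact support, then $\mathcal X$ is the union of finitely many concurrent lines and of a finite set, and
\[
\liminf_{\lambda\to0}\mathcal E(\lambda)\ge\tfrac16\,\jump(x)\qquad\text{for every }x\notin\mathcal X .
\]
\end{enumerate}
In both cases, uniform convergence forces $\Omega_0$ to be continuous outside $\mathcal X$.
\end{thm}

For a compactly supported datum with no mirror and no balance point, the two theorems give
\[
\tfrac16\max\jump\le\liminf_{\lambda\to0}\mathcal E(\lambda)\le\limsup_{\lambda\to0}\mathcal E(\lambda)\le\max\jump .
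\]
Continuity is then necessary and sufficient.

To classify data with jumps, call $a$ a \emph{limit value} of $\Omega_0$ at $x$ if $B(x,\delta)\cap\{|\Omega_0-a|<\delta\}$ has positive measure for every $\delta>0$. The set of limit values at $x$ has diameter $\jump(x)$. It is finite at every point when $\Omega_0$ is a finite sum $\sum g_i\mathds 1_{D_i}$, with $g_i$ continuous and $D_i$ merely measurable.

\begin{thm}[Classification]\label{thm:classification}
Let $\Omega_0\in L^\infty(\R^2)$ have compact support and finitely many limit values at each point, and let $\omega_{0,\lambda}=\Omega_0$. The following are equivalent.
\begin{enumerate}
\item $\omega_\lambda\to\Omega$ in $L^\infty((0,T)\times\R^2)$ as $\lambda\to0$.
\item The same holds along some sequence $\lambda_n\to0$.
\item $\Omega_0$ is radial, or it is continuous outside its mirrors.
\end{enumerate}
\end{thm}

For patches, neither the support nor the time interval plays a role.

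\begin{cor}[Arbitrary patches]\label{cor:patches}
Let $D$ be a non-radial measurable set of finite measure, let $\omega_{0,\lambda}=\Omega_0=\mathds 1_D$, and let $0\le t_1<t_2$. Then
\[
\norm{\omega_\lambda-\Omega}_{L^\infty((t_1,t_2)\times\R^2)}=1
\]
for all $\lambda>0$ outside a set with no accumulation point in $(0,\infty)$. If $D$ is bounded, this set does not accumulate at $0$ either.
\end{cor}

\begin{rem}[Comparison with \cite{HM}]
A continuous function in $L^1\cap L^\infty$ may have $\jump_\infty>0$, because of narrow spikes far away. Theorem \ref{thm:families} therefore shows that the continuity hypothesis in \cite[Theorem 1.1]{HM} has to be read as uniform continuity. Corollary \ref{cor:patches} removes all topological and regularity assumptions from \cite[Theorem 1.2]{HM}, at the price of a discrete set of values of $\lambda$.
\end{rem}

\begin{rem}[All three exceptions occur]
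Radial data are stationary for both equations. By Theorem \ref{thm:classification}, the datum $\operatorname{sgn}(x_2)g(x)$ converges uniformly whenever $g\in C_c(\R^2)$ is even in $x_2$, although it may jump along a segment. In Section \ref{sec:example} we give non-radial data, of arbitrary circulation, that converge uniformly and are discontinuous at a balance point. So, for a common initial datum, continuity is not necessary.
\end{rem}

\begin{rem}[What is not settled]
For data with infinitely many limit values, we locate the discontinuities, but we do not decide which oscillations along $\mathcal X$ are compatible with convergence. Theorem \ref{thm:rigidity} also leaves out data having both zero circulation and unbounded support. Theorem \ref{thm:families} has no such restriction.
\end{rem}

\subsection{Difficulties and Strategy of proof}

Let $X_t$ and $Y_t$ be the flows of \eqref{Euler} and \eqref{QGSW}. For a common datum, $\mathcal E(\lambda)$ measures how far $\Omega_0$ is from being invariant under the \emph{relative flow} $\Psi_t=X_t^{-1}\circ Y_t$. Two obstacles appear. There is no interface on which to write a boundary equation. Moreover, the invariance is only approximate and comes with no rate, so it cannot be differentiated in time or iterated. We proceed in three stages.

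In \underline{\textbf{Level One}}, we compose two relative flows whose initial velocities are independent at a point. The images of a particle then fill a ball. This alone says nothing about a function defined almost everywhere, since the flows are only H\"older continuous. We show, however, that for almost every particle the composition is a Sobolev map of the two times, and so sends null sets to null sets. It follows that $\Omega_0$ is almost continuous at that point. This argument, in the spirit of Steinhaus's theorem on difference sets, already gives Theorem \ref{thm:families}.

In \underline{\textbf{Level Two}}, we obtain the two directions from two values of $\lambda$. The initial velocity of the relative flow is, up to a constant, the Laplace transform in $s$ of $\nabla^\perp e^{s\Delta}\Omega_0$. Discontinuities are thereby confined to the points where these vectors are parallel for all $s$. They are also displaced by the relative flows. This confines them further, to balance points and to arcs along which $e^{s\Delta}\Omega_0$ is constant for every $s$.

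In \underline{\textbf{Level Three}}, we classify these \emph{isothermal arcs}. Stationary isothermic surfaces were studied by Magnanini and Sakaguchi \cite{MS02}, who also use the Laplace transform, and by Magnanini, Prajapat and Sakaguchi \cite{MPS} when the initial temperature is a characteristic function. The link between stationary critical points and the balance condition comes from \cite{MS97}. Here the temperature has arbitrary sign and only a small arc is known. For nonzero circulation we use the behavior as $s\to\infty$. For compact support we use the moment polynomials of Lin and Pinkus \cite{LP}. By going to infinity along a complex curve, we show that an isothermal arc is circular, or straight, or has temperature zero. The last case is covered by a theorem of Agranovsky and Quinto \cite{AQ}.

\section{Tool Box}

Throughout, $M$ bounds the $L^1$ and $L^\infty$ norms of all the data involved. In this section and in Section \ref{sec:level1}, constants $C$ depend only on $M$, and never on $\lambda$.

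\subsection{Yudovich flows}

For $\lambda\ge0$ we write
\begin{equation}\label{BS}
\mathcal B_\lambda g=\nabla^\perp(\lambda-\Delta)^{-1}g=\int_0^\infty e^{-\lambda s}\,\nabla^\perp e^{s\Delta}g\,ds .
\end{equation}
Since $\norm{\nabla e^{s\Delta}g}_{L^\infty}\le C\min\big(s^{-1/2}\norm g_{L^\infty},\,s^{-3/2}\norm g_{L^1}\big)$, we have
\begin{equation}\label{BS:bounds}
\norm{\mathcal B_\lambda g}_{L^\infty}\le C\norm g_{L^1}^{1/2}\norm g_{L^\infty}^{1/2},
\qquad
\norm{(\mathcal B_\lambda-\mathcal B_0)g}_{L^\infty}\le C\sqrt\lambda\,\norm g_{L^1}.
\end{equation}
The second bound is also in \cite{HM}.

We use the following facts from Yudovich's theory \cite{Y63,MP94,MMO}. For $\lambda\ge0$, each datum in $L^1\cap L^\infty$ has a unique solution in this class, forward and backward in time. The solution is continuous in time with values in $L^1$. It is transported by the flow of its velocity, which consists of area-preserving homeomorphisms. By uniqueness, radial data are stationary, and invariance under a rotation or oddness under a reflection is preserved. By continuity in $L^1$, the norm in $L^\infty((t_1,t_2)\times\R^2)$ of a difference of solutions is the supremum of its $L^\infty(\R^2)$ norms over $t\in[t_1,t_2]$.

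\begin{lem}\label{lem:velocity}
Let $\ell(r)=r(1+\log_+(1/r))$. For every $\lambda\ge0$, the velocity $u$ is bounded by $C$, and
\begin{gather*}
\norm{\nabla u(t)}_{L^p}\le Cp\quad(2\le p<\infty),\qquad |u(t,x)-u(t,y)|\le C\ell(|x-y|),\\
|u(t,x)-u(s,y)|\le C\,(|t-s|+|x-y|)^{1/2}.
\end{gather*}
\end{lem}

\begin{proof}
For $\lambda>0$, the operator $\lambda(\lambda-\Delta)^{-1}$ is the convolution with a probability density, and $\mathcal B_\lambda=\mathcal B_0(\id-\lambda(\lambda-\Delta)^{-1})$. The spatial bounds thus follow from the classical ones for $\mathcal B_0$. For the same reason, $\partial_tu=-\mathcal B_\lambda\div(u\omega_\lambda)$ is bounded by $C$ in $L^4$. Applying $\norm g_{L^\infty}\le C\norm g_{L^4}^{1/2}\norm{\nabla g}_{L^4}^{1/2}$ to $g=u(t)-u(s)$ gives the regularity in time.
\end{proof}

\subsection{Technical lemmas}

Let $X_t$ be the Euler flow of $\Omega_0$, and let $Y_t$ be the flow of \eqref{QGSW} with datum $\omega_{0,\lambda}$. We define the relative flow and its initial velocity by
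\[
\Psi_t=X_t^{-1}\circ Y_t,\qquad \Psi_{-t}=\Psi_t^{-1}\qquad(t\ge0),\qquad w=\mathcal B_\lambda\omega_{0,\lambda}-\mathcal B_0\Omega_0 .
\]
Composing $\omega_\lambda(t)-\Omega(t)$ with $Y_t$ gives
\begin{equation}\label{identity}
\norm{\omega_\lambda(t)-\Omega(t)}_{L^\infty}=\norm{\omega_{0,\lambda}-\Omega_0\circ\Psi_t}_{L^\infty}\qquad(t\ge0).
\end{equation}
Note also that $\norm{\Omega_0\circ\Psi_t-\Omega_0}_{L^\infty}$ is an even function of $t$.

\begin{lem}\label{lem:relative}
\begin{enumerate}
\item For $|t|\le1$ and $x\in\R^2$, we have $|\Psi_t(x)-x-tw(x)|\le C|t|^{3/2}$.
\item If $\omega_{0,\lambda}$ is bounded in $L^1$ and converges to $\Omega_0$ in $L^\infty$, then $\Psi_t\to\id$ uniformly on $[0,T]\times\R^2$ as $\lambda\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:velocity}, for $0\le t\le1$,
\[
Y_t^{\pm1}(x)=x\pm t\,u(0,x)+O(t^{3/2}),\qquad X_t^{\pm1}(x)=x\pm t\,v(0,x)+O(t^{3/2}).
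\]
Composing these expansions proves (1).

For (2) we follow the Lagrangian argument of \cite{MP94}. Let $\mathcal K$ be the kernel of $\mathcal B_0$ and $d(t)=\sup_x|Y_t(x)-X_t(x)|$. Then
\begin{align*}
(u-v)(t,x)={}&(\mathcal B_\lambda-\mathcal B_0)\omega_\lambda+\mathcal B_0\big((\omega_{0,\lambda}-\Omega_0)\circ Y_t^{-1}\big)\\
&+\int\big(\mathcal K(x-Y_t(y))-\mathcal K(x-X_t(y))\big)\Omega_0(y)\,dy .
\end{align*}
By \eqref{BS:bounds}, the first two terms are bounded by some $\delta_\lambda\to0$. The integral is bounded by $C$, and we claim that it is at most $C\ell(d)$ when $d<1$. Indeed, the region $|x-X_t(y)|\le2d$ contributes $Cd$, because both flows preserve area. Elsewhere the difference of the kernels is at most $Cd\,|x-X_t(y)|^{-2}$, which contributes $C\ell(d)$. Hence
\[
d(t)\le\delta_\lambda T+C\int_0^t\ell(d(s))\,ds ,
\]
and $d\to0$ uniformly on $[0,T]$ by Osgood's lemma \cite[Lemma 3.4]{BCD}. The maps $X_t^{-1}$, $t\le T$, have a common modulus of continuity, and (2) follows.
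\end{proof}

Consider now two relative flows $\Psi^1,\Psi^2$. They have the same Euler datum $\Omega_0$, but their parameters $\lambda$ and their data $\omega_{0,\lambda}$ may differ. Set
\[
G(x,\tau)=\Psi^1_{\tau_1}\big(\Psi^2_{\tau_2}(x)\big),\qquad\tau=(\tau_1,\tau_2)\in\R^2 .
\]
The next lemma rests on the short-time Sobolev regularity of flows whose velocity gradient is exponentially integrable, see \cite{CJ,BN}. We include the proof.

\begin{lem}\label{lem:lusin}
There is $t_0=t_0(M)\in(0,1]$ such that, for almost every $x$, the map $G(x,\cdot)$ sends null subsets of the disc $\mathbb D=\{|\tau|<t_0\}$ to null sets.
\end{lem}

\begin{proof}
Mollify all the velocities in space, and mark the corresponding objects with an index $n$. The bounds of Lemma \ref{lem:velocity} are preserved. By Osgood's lemma the flows and their inverses converge uniformly, and so $G^n\to G$ uniformly for $|\tau|\le1$.

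Below, $A$ is any set of measure at most one. For $\beta=\beta(M)$ small enough,
\[
\int_{\R^2}\big(e^{\beta|\nabla u^n|}-1-\beta|\nabla u^n|\big)\,dx\le\sum_{p\ge2}\frac{(C\beta p)^p}{p!}\le1 .
\]
As $e^y\le2(e^y-1-y)+2$, this gives $\int_Ae^{\beta|\nabla u^n|}\,dx\le4$. Let $t_0=\min(1,\beta/12)$. For $0<t\le t_0$, the inequalities of Gr\"onwall and Jensen yield
\[
\int_A|DY_t^n|^{12}\,dx\le\frac1t\int_0^t\int_{Y^n_s(A)}e^{12t|\nabla u^n(s,y)|}\,dy\,ds\le4 .
\]
A $2\times2$ matrix of determinant one has the same norm as its inverse. Therefore $(Y^n_t)^{-1}$ obeys the same bound, and so do $X^n_t$ and $(X^n_t)^{-1}$. For $t>0$,
\[
\partial_t\Psi^n_t=\big[D(X^n_t)^{-1}\,(u^n-v^n)(t,\cdot)\big]\circ Y^n_t ,
\]
and for $t<0$ the roles of the two flows are exchanged. All these maps preserve area, so H\"older's inequality gives
\[
\norm{\partial_t\Psi^n_t}_{L^{12}(A)}+\norm{D\Psi^n_t}_{L^6(A)}\le C\qquad(0<|t|\le t_0).
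\]
By the chain rule and H\"older's inequality once more,
\[
\int_A\int_{\mathbb D}|\nabla_\tau G^n(x,\tau)|^4\,d\tau\,dx\le C .
\]
By Fatou's lemma, for almost every $x$, some subsequence of $G^n(x,\cdot)$ is bounded in $W^{1,4}(\mathbb D)$. The continuous map $G(x,\cdot)$ then belongs to $W^{1,4}(\mathbb D)$. Continuous planar maps in $W^{1,p}$, $p>2$, send null sets to null sets \cite{MM}.
\end{proof}

\section{Three levels of Rigidity}

\subsection{Continuity from two transversal motions}\label{sec:level1}

\begin{prop}\label{prop:transversal}
Let $\Psi^1,\Psi^2$ be relative flows with initial velocities $w^1,w^2$, and assume that
\[
\norm{\Omega_0\circ\Psi^i_t-\Omega_0}_{L^\infty}\le\varepsilon_i\qquad(0\le t\le T,\ i=1,2).
\]
Suppose that the matrix $W$ with columns $w^1(x_0),w^2(x_0)$ is invertible, with $|W^{-1}|\le\kappa$. Then
\[
\osc_{B(x_0,r)}\Omega_0\le\varepsilon_1+\varepsilon_2 ,
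\]
where $r>0$ depends only on $M$, $\kappa$ and $T$.
\end{prop}

\begin{proof}
Let $0<\rho<\min(T,t_0)$. By Lemma \ref{lem:relative} and the H\"older continuity of $w^i$,
\[
|G(x,\tau)-x-W\tau|\le C_1\rho^{3/2}\qquad\text{for }|x-x_0|\le\rho,\ |\tau|\le\rho ,
\]
with $C_1=C_1(M)$. Fix $\rho$ such that $\kappa C_1\rho^{1/2}\le\frac12$. Put $r=\min(\rho,\rho/(4\kappa))$ and $B=B(x_0,r)$. For $x,y\in B$, the continuous map
\[
\tau\mapsto W^{-1}(y-x)-W^{-1}\big(G(x,\tau)-x-W\tau\big)
\]
sends the closed disc $\mathbb D_\rho=\{|\tau|\le\rho\}$ into itself. It has a fixed point by Brouwer's theorem, and there $G(x,\tau)=y$. Hence
\begin{equation}\label{cover}
B\subset G(x,\mathbb D_\rho)\qquad\text{for every }x\in B .
\end{equation}

Choose a Borel representative of $\Omega_0$. For each $\tau\in\mathbb D_\rho$, since relative flows preserve area,
\begin{equation}\label{almost}
|\Omega_0(G(x,\tau))-\Omega_0(x)|\le\varepsilon_1+\varepsilon_2
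\end{equation}
for almost every $x$. By Fubini's theorem, for almost every $x\in B$, the set $\mathcal N_x$ of those $\tau\in\mathbb D_\rho$ for which \eqref{almost} fails is null. By Lemma \ref{lem:lusin}, $G(x,\mathcal N_x)$ is null too, for almost every $x$. In view of \eqref{cover}, for almost every $x\in B$ we get $|\Omega_0(y)-\Omega_0(x)|\le\varepsilon_1+\varepsilon_2$ for almost every $y\in B$. This is the claim.
\end{proof}

\subsection{Reduction of the problem: the heat flow}

In the rest of this section we take $\omega_{0,\lambda}=\Omega_0\not\equiv0$. We set
\[
h(s,x)=e^{s\Delta}\Omega_0(x)=\frac1{4\pi s}\int e^{-|x-y|^2/4s}\,\Omega_0(y)\,dy,\qquad s>0 .
\]
Each $h(s,\cdot)$ is real-analytic, tends to zero at infinity, and is not identically zero. By \eqref{BS}, the relative flow $\Psi^\lambda$ has initial velocity
\begin{equation}\label{laplace}
w_\lambda(x)=\int_0^\infty(e^{-\lambda s}-1)\,\nabla^\perp h(s,x)\,ds .
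\end{equation}
We call a set $\Lambda\subset(0,\infty)$ \emph{determining} if it has an accumulation point in $(0,\infty)$, or if it accumulates at $0$ and $\Omega_0$ has compact support.

\begin{lem}\label{lem:determining}
Let $\Lambda$ be determining and $x,\xi\in\R^2$. If $\xi\cdot w_\lambda(x)=0$ for all $\lambda\in\Lambda$, then $\xi\cdot\nabla^\perp h(s,x)=0$ for all $s>0$. Moreover, $x$ is a balance point if and only if $\nabla h(s,x)=0$ for all $s>0$.
\end{lem}

\begin{proof}
We first show that $\xi\cdot w_\lambda(x)=0$ for every $\lambda>0$. The integral \eqref{laplace} is holomorphic for $\operatorname{Re}\lambda>0$, so this is clear if $\Lambda$ accumulates in $(0,\infty)$.

Suppose instead that $\Omega_0$ has compact support. The kernel of $(\lambda-\Delta)^{-1}$ is $\frac1{2\pi}K_0(\sqrt\lambda|x|)$. By \cite[9.6.13]{AS},
\[
K_0(\sqrt\lambda\,r)=\big(\tfrac12\log\lambda+\log r\big)F_1(\lambda r^2)+F_2(\lambda r^2)
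\]
with $F_1,F_2$ entire. Hence $\xi\cdot w_\lambda(x)=A_1(\lambda)+A_2(\lambda)\log\lambda$ with $A_1,A_2$ entire. Unless both vanish identically, this equals $\lambda^k(a+b\log\lambda+o(1))$ as $\lambda\to0$, for some $k\ge0$ and $(a,b)\ne(0,0)$. Its zeros then cannot accumulate at $0$.

Differentiating \eqref{laplace} in $\lambda$, we find that the Laplace transform of $s\mapsto s\,\xi\cdot\nabla^\perp h(s,x)$ vanishes. This proves the first assertion. For the second, write
\[
\nabla h(s,x)=\frac1{8\pi s^2}\int_0^\infty e^{-r^2/4s}\Big(\int_{\partial B(x,r)}(y-x)\,\Omega_0(y)\,d\mathcal H^1(y)\Big)dr ,
\]
and use the injectivity of the Laplace transform in the variable $r^2$.
\end{proof}

\subsection{Classification of the isothermal arcs}

An \emph{arc} is the image of an open interval under an injective real-analytic immersion. It is \emph{isothermal} if $h(s,\cdot)$ is constant on it for each $s>0$. The constant may depend on $s$.

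When $\Omega_0$ has compact support, we also use the polynomials
\[
P_k(x)=\int|x-y|^{2k}\,\Omega_0(y)\,dy,\qquad k\ge0 .
\]
They satisfy
\begin{equation}\label{moments}
h(s,x)=\frac1{4\pi s}\sum_{k\ge0}\frac1{k!}\Big(-\frac1{4s}\Big)^kP_k(x),\qquad\Delta P_k=4k^2P_{k-1}\quad(k\ge1).
\end{equation}
We shall need the following consequence of the main theorem of \cite{AQ}.

\begin{thm}[Agranovsky--Quinto]\label{thm:AQ}
Let $f\in C_c(\R^2)$, $f\not\equiv0$. The set of points $x$ such that $f$ has zero integral over every circle centered at $x$ is contained in the union of a finite set and of finitely many lines.
\end{thm}

\begin{thm}\label{thm:arcs}
Assume that $\int\Omega_0\neq0$ or that $\Omega_0$ has compact support, and let $\gamma$ be an isothermal arc. Then either $\gamma$ lies on a circle about whose center $\Omega_0$ is radial, or $\gamma$ lies on a mirror.
\end{thm}

\begin{proof}
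\emph{Step 1: circles and lines.} This step is classical, compare \cite{ABK,AQ}. Suppose that $\gamma$ lies on the circle $|x|=R$. By analyticity, $h(s,\cdot)$ is constant on the whole circle. Let $f_m(k)$ be the $m$-th angular Fourier coefficient of $\widehat{\Omega_0}$ on $|\xi|=k$, which is a bounded continuous function of $k$. For $m\neq0$, the $m$-th Fourier coefficient of $h(s,\cdot)$ on the circle vanishes, that is,
\[
\int_0^\infty e^{-sk^2}f_m(k)J_m(kR)\,k\,dk=0\qquad\text{for all }s>0 ,
\]
where $J_m$ is the Bessel function. Hence $f_m(k)J_m(kR)\equiv0$. The zeros of $J_m$ are isolated, so $f_m\equiv0$, and $\Omega_0$ is radial about the origin.

Suppose next that $\gamma$ lies on the line $x_2=0$. Then $h(s,\cdot)$ is constant on this line, and hence zero on it. Let $f$ be the even part of $\Omega_0$ in $x_2$. Taking the Fourier transform in $x_1$ gives $\int_\R e^{-s\xi_2^2}\widehat f(\xi_1,\xi_2)\,d\xi_2=0$ for all $s>0$ and all $\xi_1$. Since $\widehat f$ is even in $\xi_2$, it vanishes. The line is thus a mirror.

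It remains to prove that $\gamma$ lies on a circle or on a line.

\emph{Step 2: nonzero circulation.} Let $\Gamma=\int\Omega_0\ne0$ and $H_s=-8\pi s^2\Gamma^{-1}h(s,\cdot)$. By dominated convergence,
\begin{equation}\label{hessian}
\nabla^2H_s(x)=\frac1\Gamma\int\Big(\id-\frac{(x-y)\otimes(x-y)}{2s}\Big)e^{-|x-y|^2/4s}\,\Omega_0(y)\,dy\longrightarrow\id
\end{equation}
as $s\to\infty$, locally uniformly in $x$. So $H_s-\frac12|x|^2$ is an affine function up to an error that tends to zero locally uniformly. But $H_s$ is constant on $\gamma$. On a compact subarc, $|x|^2$ is therefore a uniform limit of restrictions of affine functions. These restrictions form a finite-dimensional, hence closed, space. Thus $|x|^2$ agrees with an affine function on the subarc, and on $\gamma$ by analyticity. This means that $\gamma$ lies on a circle.

\emph{Step 3: compact support.} By \eqref{moments}, each $P_k$ takes a constant value $c_k$ on $\gamma$. The $P_k$ are not all constant on $\R^2$, since $h(s,\cdot)$ is not. Let $P_m$ be the first nonconstant one. Then $m\ge1$ and $\Delta P_m$ is constant, so
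\[
P_m(x)=a|x|^2+\operatorname{Re}H(x_1+ix_2)
\]
with $a\in\R$ and $H$ a complex polynomial. If $\deg H\le1$, then $\gamma$ lies on a circle or a line. Assume that $\deg H\ge2$.

Some irreducible factor $Q\in\mathbb C[x_1,x_2]$ of $P_m-c_m$ vanishes at infinitely many points of $\gamma$. By B\'ezout's theorem, $Q$ divides every $P_k-c_k$. Hence $P_k=c_k$ on the complex curve $V=\{Q=0\}\subset\mathbb C^2$, for all $k$. On $\mathbb C^2$ we use the independent coordinates $z=x_1+ix_2$ and $z'=x_1-ix_2$, and for $y\in\R^2$ we write $\zeta=y_1+iy_2$. Summing the exponential series gives
\begin{equation}\label{generating}
\int e^{-\sigma(z-\zeta)(z'-\bar\zeta)}\,\Omega_0(y)\,dy=g(\sigma):=\sum_{k\ge0}\frac{(-\sigma)^k}{k!}\,c_k
\end{equation}
for all $(z,z')\in V$ and $\sigma\in\mathbb C$. The function $g$ is entire.

The curve $V$ is unbounded, so we can choose points $(z_n,z_n')\in V$ going to infinity. They satisfy
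\[
a\,z_nz_n'+\tfrac12\big(H(z_n)+H^*(z_n')\big)=c_m ,
\]
where $H^*$ has the conjugate coefficients. If one coordinate stayed bounded along a subsequence, the term of degree $\deg H\ge2$ in the other would dominate, which is impossible. So both coordinates go to infinity, and
\[
(z_n-\zeta)(z_n'-\bar\zeta)=z_nz_n'\,(1+o(1))
\]
uniformly on the support of $\Omega_0$. Along a subsequence, $z_nz_n'/|z_nz_n'|\to e^{i\theta}$. For $\sigma\in e^{-i\theta}(0,\infty)$, the left-hand side of \eqref{generating} then tends to zero. Thus $g$ vanishes on a ray, and all the $c_k$ are zero.

By the Weierstrass approximation theorem, $\int\phi(|x-y|)\,\Omega_0(y)\,dy=0$ for every $x\in\gamma$ and every continuous $\phi$. This property passes to the convolution $f$ of $\Omega_0$ with a radial mollifier, which we choose so that $f\not\equiv0$. Then $f$ has zero integral over all circles centered on $\gamma$. By Theorem \ref{thm:AQ}, some line contains uncountably many points of $\gamma$. By analyticity it contains $\gamma$.
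\end{proof}

\begin{lem}\label{lem:exceptional}
Let $\Omega_0$ be non-radial. If $\int\Omega_0\ne0$, there is no mirror and at most one balance point. If $\Omega_0$ has compact support, the mirrors are concurrent and finite in number, and only finitely many balance points lie outside them.
\end{lem}

\begin{proof}
A function with a mirror has zero integral. If $\int\Omega_0\ne0$ and $x,y$ are balance points, then Lemma \ref{lem:determining} and \eqref{hessian} give $0=\nabla H_s(x)-\nabla H_s(y)\to x-y$.

Let $\Omega_0$ have compact support. Every mirror passes through the center of mass of $|\Omega_0|$. Every $P_k$ vanishes on every mirror, and some $P_k$ is not identically zero, so the mirrors are finite in number. By Lemma \ref{lem:determining} and \eqref{moments}, the balance points are the common zeros of the $\nabla P_k$. They form a proper real algebraic subset of the plane, which is a finite union of points and arcs. These arcs are isothermal, so they lie on mirrors by Theorem \ref{thm:arcs}.
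\end{proof}

\section{Proof of the main theorems}

\subsection{Approximate data}

\begin{proof}[Proof of Theorem \ref{thm:families}]
Fix $r>0$. By Lemma \ref{lem:relative}, $|\Psi_t-\id|\le r$ on $[0,T]\times\R^2$ for small $\lambda$. Covering the plane by countably many balls of radius $r$ and using \eqref{identity}, we get
\[
\mathcal E(\lambda)\le\norm{\omega_{0,\lambda}-\Omega_0}_{L^\infty}+\sup_x\osc_{B(x,2r)}\Omega_0 .
\]
Letting $\lambda\to0$ and then $r\to0$ proves the upper bound.

For the lower bound, take $\varphi_1,\varphi_2\in C_c^\infty(\R^2)$ such that $\nabla^\perp\varphi_1(0),\nabla^\perp\varphi_2(0)$ is the canonical basis. For $\lambda\le1$ and a point $x_\lambda$ to be chosen, set
\[
\omega^i_{0,\lambda}=\Omega_0-\lambda^{1/4}\Delta\varphi_i(\cdot-x_\lambda),\qquad i=1,2 .
\]
These data obey a common bound $M$, and $\omega^i_{0,\lambda}-\Omega_0=O(\lambda^{1/4})$ in $L^1\cap L^\infty\cap\dot H^{-1}$. Let $\mathcal E^i(\lambda)$ be the corresponding errors. By \eqref{BS:bounds},
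\[
w^i=\lambda^{1/4}\nabla^\perp\varphi_i(\cdot-x_\lambda)+O(\lambda^{1/2}).
\]
For small $\lambda$, Proposition \ref{prop:transversal} thus applies at $x_\lambda$ with $\kappa=2\lambda^{-1/4}$. Together with \eqref{identity}, it gives a radius $r_\lambda>0$, independent of $x_\lambda$, such that
\[
\osc_{B(x_\lambda,r_\lambda)}\Omega_0\le\mathcal E^1(\lambda)+\mathcal E^2(\lambda)+C\lambda^{1/4}.
\]
Now choose $x_\lambda$ so that the left-hand side is at least $\jump_\infty-\lambda$. For each $\lambda$, keep the datum with the larger error. This family has the required properties.
\end{proof}

\subsection{Rigidity of the discontinuities}

\begin{prop}\label{prop:main}
Let $\Omega_0$ be non-radial, with nonzero integral or compact support, and let $\omega_{0,\lambda}=\Omega_0$. If $\mathcal E(\lambda)\le\varepsilon$ for all $\lambda$ in a determining set $\Lambda$, then $\jump\le6\varepsilon$ outside $\mathcal X$.
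\end{prop}

\begin{proof}
Let $\mathcal L$ be the union of the mirrors, which is closed by Lemma \ref{lem:exceptional}. By Theorem \ref{thm:arcs}, every isothermal arc lies in $\mathcal L$.

For $\lambda\in\Lambda$ and $|t|\le T$, the map $\Psi^\lambda_t$ is an area-preserving homeomorphism, and it satisfies $\norm{\Omega_0\circ\Psi_t^\lambda-\Omega_0}_{L^\infty}\le\varepsilon$ by \eqref{identity}. Consequently,
\begin{equation}\label{persist}
\jump\big(\Psi^\lambda_t(x)\big)\ge\jump(x)-2\varepsilon\qquad\text{for every }x\in\R^2 .
\end{equation}

\emph{Step 1: the set $\{\jump>2\varepsilon\}$ lies in an analytic curve.} Define
\[
Z=\big\{x:\ \det\big(\nabla h(s,x),\nabla h(s',x)\big)=0\ \text{ for all }s,s'>0\big\}.
\]
If $x\notin Z$, Lemma \ref{lem:determining} shows that no nonzero vector is orthogonal to all the $w_\lambda(x)$, $\lambda\in\Lambda$. Two of these vectors are therefore independent, and Proposition \ref{prop:transversal} gives $\jump(x)\le2\varepsilon$.

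We claim that $Z\ne\R^2$. Since $h(1,\cdot)$ is analytic and nonconstant, there is a point where neither $h(1,\cdot)$ nor its gradient vanishes. If $Z=\R^2$, a small level arc of $h(1,\cdot)$ through this point is isothermal, and so lies in $\mathcal L$. This is absurd, because $h(1,\cdot)=0$ on $\mathcal L$.

Hence $\{\jump>2\varepsilon\}$ is contained in the zero set $N$ of a nontrivial real-analytic function on $\R^2$. By the Weierstrass preparation theorem (see \cite[Chapter 6]{KP}), there is a discrete set $N_0\subset N$ such that $N$ coincides with an arc near each point of $N\setminus N_0$.

\emph{Step 2: the set $\{\jump>4\varepsilon\}\setminus\mathcal L$ is countable.} Let $x\in N\setminus N_0$ satisfy $\jump(x)>4\varepsilon$, and let $\lambda\in\Lambda$. By \eqref{persist} and Step 1, the path $t\mapsto\Psi_t^\lambda(x)$ stays in $N$. By Lemma \ref{lem:relative}, its velocity at $t=0$ is $w_\lambda(x)$, which must then be tangent to $N$. We apply Lemma \ref{lem:determining} with $\xi$ normal to $N$ at $x$. It shows that the derivative of $h(s,\cdot)$ along $N$ vanishes at $x$, for every $s>0$.

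Cover $N\setminus N_0$ by countably many arcs contained in it. If such an arc is isothermal, it lies in $\mathcal L$. Otherwise, the tangential derivative of some $h(s,\cdot)$ is a nontrivial analytic function on it, and has countably many zeros. This proves the claim.

\emph{Step 3: conclusion.} Let $x\notin\mathcal L$ satisfy $\jump(x)>6\varepsilon$, and let $\lambda\in\Lambda$. By \eqref{persist}, for small $|t|$ the continuous path $\Psi^\lambda_t(x)$ stays in the countable set $\{\jump>4\varepsilon\}\setminus\mathcal L$. It is therefore constant, and $w_\lambda(x)=0$. By Lemma \ref{lem:determining}, $x$ is a balance point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
The structure of $\mathcal X$ is given by Lemma \ref{lem:exceptional}. In case (1), let $\varepsilon>\limsup\mathcal E$. Then the set $\{\lambda:\mathcal E(\lambda)\le\varepsilon\}$ contains an interval. In case (2), let $\varepsilon>\liminf\mathcal E$. Then this set accumulates at $0$. In both cases it is determining, and Proposition \ref{prop:main} applies.
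\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:patches}]
The norm in the statement equals $0$ or $1$. Let $\Lambda$ be the set where it equals $0$. For $\lambda\in\Lambda$, the two solutions agree on $[t_1,t_2]$. In particular, at time $t_1$ both equal $\mathds 1_{D'}$, where $D'=X_{t_1}(D)$ does not depend on $\lambda$. The set $D'$ has positive measure, and it is bounded if $D$ is. It is non-radial, by backward uniqueness and the stationarity of radial data.

Suppose that $\Lambda$ is determining. We restart both equations at time $t_1$, and apply Proposition \ref{prop:main} with $T=t_2-t_1$ and $\varepsilon=0$. By Lemma \ref{lem:exceptional}, $\mathds 1_{D'}$ is continuous outside one point. The punctured plane is connected, so this function is constant almost everywhere. This contradicts $0<|D'|<\infty$.
\end{proof}

\subsection{Classification and Sharpness}\label{sec:example}

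\begin{proof}[Proof of Theorem \ref{thm:classification}]
We begin with an observation. Suppose that $\Omega_0$ is continuous on an open set $U$, that $x\in\overline U$, and that $U\cap B(x,r)$ is connected for all small $r$. The closures of the sets $\Omega_0(U\cap B(x,r))$ are then nested compact intervals. Their intersection is an interval of limit values at $x$, so it is a single point. Hence $\Omega_0|_U$ has a limit at $x$.

Clearly (1) implies (2). Assume (2), and let $\Omega_0$ be non-radial. By Theorem \ref{thm:rigidity}, $\Omega_0$ is continuous outside its mirrors and a finite set. Around each point of this finite set that is not on a mirror, we apply the observation to a small punctured ball. It shows that $\Omega_0$ is continuous at that point too. This proves (3).

Assume (3). If $\Omega_0$ is radial, then $\omega_\lambda=\Omega=\Omega_0$. Otherwise, by Lemma \ref{lem:exceptional}, the complement of the mirrors consists of finitely many convex open sets $U_j$. By the observation and the compactness of the support, $\Omega_0$ is uniformly continuous on each $U_j$. Both solutions remain odd across each mirror, so both velocities are tangent to it. By uniqueness of trajectories, $X_t$ and $Y_t$ preserve each $U_j$, and so does $\Psi^\lambda_t$. Since $\Psi_t^\lambda\to\id$ uniformly, (1) follows from \eqref{identity}.
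\end{proof}

Finally, we show that balance points cannot be omitted from Theorem \ref{thm:rigidity}. Let $g\in C_c(\R^2)$ satisfy $g(-x)=g(x)$, and assume that it is not invariant under all rotations about the origin. Its integral is arbitrary. Let $\chi$ be a continuous radial cutoff, supported in $B(0,\frac12)$ and equal to one near the origin. Set
\[
\Omega_0=g+\chi\sin(\log\varrho),\qquad\varrho(x)=\log\log\frac e{|x|}.
\]
This datum is non-radial, it is continuous away from the origin, and $\jump(0)=2$. The origin is a balance point, and there is no mirror if $\int\Omega_0\ne0$.

By symmetry, both velocities vanish at the origin. By Lemma \ref{lem:velocity}, they are bounded by $C|x|\log(e/|x|)$ on the unit ball, uniformly in $\lambda$. So $\varrho$ changes at a rate at most $C$ along trajectories in that ball, and
\[
|\varrho(\Psi^\lambda_t(x))-\varrho(x)|\le2CT\qquad\text{for }0\le t\le T\text{ and small }|x| .
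\]
It follows that $\Omega_0(\Psi^\lambda_t(x))-\Omega_0(x)\to0$ as $x\to0$, uniformly in $\lambda$ and $t\in[0,T]$. Outside any neighborhood of the origin, $\Omega_0$ is uniformly continuous. Lemma \ref{lem:relative} and \eqref{identity} then give $\mathcal E(\lambda)\to0$.

\end{document}
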